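\documentclass[11pt, letterpaper, notitlepage, oneside]{article}
\usepackage{palatino,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\FIBC}{\mathrm{FI}_{BC}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{Universal}}
\newtheorem*{introB}{Corollary \ref{Torsion}}
\newtheorem*{introC}{Theorem \ref{Splitting}}
\newtheorem*{introD}{Theorem \ref{Finite}}
\newtheorem*{introE}{Theorem \ref{Characters}}
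\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\title{$\FIBC\sharp$--modules and the homotopy types of\\ Vietoris--Rips complexes of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_{n,r}$ be the Vietoris--Rips complex of the Hamming cube $\{0,1\}^n$ at scale $r$. Adamaszek and Adams asked whether $R_{n,r}$ is always homotopy equivalent to a wedge of spheres, as it is for $r\le 3$. We show that it is not. Every finite complex has a suspension that is a homotopy retract of $R_{n,r}$, provided that $r$ is large and $n\geq r+2$.

We also prove a replacement for the wedge-of-spheres property that holds at every scale. For fixed $r$, the suspension of $R_{n,r}$ is a wedge of copies of finitely many spaces that do not depend on $n$, with explicit multiplicities. The splitting adapts the decomposition of $\FIBC\sharp$--modules from Wilson's work on the classical Weyl groups. Using her character polynomials, we obtain a formula, valid for all $n$, for the characters of the hyperoctahedral group on the homology of $R_{n,r}$.
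\end{abstract}

\setcounter{tocdepth}{2}
{\small \tableofcontents}

\section{Introduction}

In \cite{W2}, Wilson studied sequences of representations of the hyperoctahedral groups $B_n$ in which the maps from one term to the next have compatible left inverses. Extending work of Church--Ellenberg--Farb \cite{CEF}, she showed that such a sequence, an \emph{$\FIBC\sharp$--module}, splits into induced pieces. If only finitely many pieces occur, a single formula describes every term. We apply this idea to a sequence of spaces.

Let $Q_n=\{0,1\}^n$ with the Hamming metric $d$. The \emph{Vietoris--Rips complex} $R_{n,r}$ has vertex set $Q_n$, and its simplices are the subsets of diameter at most $r$. Adamaszek--Adams \cite{AA} determined its homotopy type for $r=2$. They asked what happens at larger scales, and in particular whether $R_{n,r}$ is always homotopy equivalent to a wedge of spheres. We answer the latter question in the negative.

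\begin{introA}{\bf (Every finite complex occurs).}
Let $K$ be a nonempty finite simplicial complex. For every sufficiently large $r$ there is a $t$ such that $\Sigma^tK$ is a homotopy retract of $R_{n,r}$ for all $n\geq r+2$.
\end{introA}

\begin{introB}{\bf (Torsion).}
Every finite abelian group is a direct summand of the integral homology of $R_{n,r}$ for all large $r$ and all $n\ge r+2$. If $r\geq 2^{19}$, then $R_{n,r}$ is homotopy equivalent to a wedge of spheres if and only if $n\leq r+1$.
\end{introB}

\noindent Here a point counts as the empty wedge. The complexes thus become arbitrarily complicated as $r$ grows. Our other results show that their dependence on $n$ is very simple.

\subsection{The structure at a fixed scale}

For $p\geq1$ and $n\ge0$, let
$$\mu(n,p)=\sum_{j=p}^{n}2^{\,j-p}\binom{j-1}{p-1}.$$
Each of the $2p$ facets of the cube $Q_p$ spans a subcomplex of $R_{p,r}$. The \emph{block} $Z_{p,r}$ is obtained from $R_{p,r}$ by collapsing the union of all but one of these subcomplexes to a point.

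\begin{introC}{\bf (Splitting into blocks).} For all $n,r\ge0$,
$$\Sigma R_{n,r}\;\simeq\;\bigvee_{p\geq1}\;\bigvee_{\mu(n,p)}\Sigma Z_{p,r}.$$
\end{introC}

\begin{introD}{\bf (Finitely many blocks).}
There is a number $D(r)<2^{r+2}$, with $D(r)=(2+O(1/r))2^r$, such that $\rH_i(R_{n,r};\Z)=0$ for all $i>D(r)$ and all $n$. The space $\Sigma Z_{p,r}$ is contractible for $p>r2^{r+1}+1$.
\end{introD}

Consequently each Betti number of $R_{n,r}$ has the form $2^nP(n)+c$ for \emph{all} $n$, with $P$ a polynomial (Corollary \ref{Betti}). An exponential bound on $p$ is unavoidable: for $r\geq6$ some block with $p>2^{r/2}/r^3$ has nonzero reduced homology (Proposition \ref{LateBlocks}).

\begin{ex}{\bf (The known cases).}
For $n\le r$ the complex $R_{n,r}$ is a simplex. For $n=r+1$ it is the boundary of a cross-polytope, a sphere of dimension $2^r-1$. For $r\leq3$ it is a wedge of spheres for every $n$ \cite{AA,Feng}, and the nonzero reduced Betti numbers can be written as follows.
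\begin{align*}
r=0:&\quad b_0=\mu(n,1), & r=2:&\quad b_3=\mu(n,3)+2\mu(n,4),\\
r=1:&\quad b_1=\mu(n,2), & r=3:&\quad b_4=\mu(n,5),\quad b_7=\mu(n,4)+\mu(n,5).
\end{align*}
\end{ex}

\subsection{Characters}

The group $B_n$ acts on $Q_n$ by permuting and complementing coordinates. Galetto--Monta\~no--Wellner \cite[Problem 8.7(1)]{GMW} ask whether the homology groups of the complexes $R_{n,r}$ form $\FIBC$--modules. With rational coefficients they form $\FIBC\sharp$--modules, but in positive degree these are finitely generated only when they vanish (Proposition \ref{Sharp}). Finite generation reappears for a second $\FIBC$--structure, carried by their generators, and this gives a character formula. For $w\in B_n$, let $X_j(w)$ be the number of positive $j$--cycles, $\kappa(w)$ the total number of positive cycles, and $\nu(w)$ the partition formed by the lengths of the negative cycles.

\begin{introE}{\bf (A character formula for all $n$).}
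Fix $i,r\ge0$. There are a constant $c$ and polynomials $P_\nu\in\Q[X_1,X_2,\ldots]$, indexed by partitions and zero for $|\nu|>(i+1)r/2$, such that
$$\chi_{H_i(R_{n,r};\Q)}(w)=c+2^{\kappa(w)}P_{\nu(w)}(w)\qquad\text{for all $n\geq0$ and $w\in B_n$.}$$
\end{introE}

\subsection{Relationship to earlier work}

\noindent{\bf Homotopy types.\quad} After the work of Adamaszek--Adams, Shukla \cite{Shukla} found the degrees in which $R_{n,3}$ has homology, and Feng \cite{Feng} found its homotopy type. For general $r$, Adams--Virk \cite{AV} and Briggs--Feng--Wells \cite{BFW} constructed homology classes of infinite order, and Bendersky--Grbi\'c \cite{BG} gave bounds on connectivity. The action of $B_n$ on homology is studied in \cite{GMW}. We know of no earlier example of torsion, and of no earlier exact description of the dependence on $n$ at a scale $r\geq4$.\\

\noindent{\bf The multiplicities $\mu(n,p)$.\quad} These numbers appear in the lower bounds of Adams--Virk \cite{AV} for Betti numbers. The idea of using nonlinear contractions between cubes, in addition to coordinate projections, is theirs. Theorem \ref{Splitting} replaces such inequalities by an exact decomposition of spaces. It is also related to the Dold--Kan theorem of Brown--Higgins \cite{BH} for cubical groups with connections.\\

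\noindent{\bf The top degree.\quad} Shukla \cite{Shukla} conjectured that $R_{n,r}$ is $2^r$--collapsible, which would force its homology to vanish in degrees $i\ge2^r$. Theorem \ref{Finite} comes within a factor $2+o(1)$ of this vanishing range, but does not settle the conjecture. Its proof compares distances to a random point of the cube, a device used by Alon--Jin--Sudakov \cite{AJS} for the Helly number of Hamming balls.\\

\noindent{\bf The role of $\FIBC\sharp$--modules.\quad} Sections \ref{SecSplit} and \ref{SecChar} follow the method of \cite{CEF,W2}. Theorem \ref{Universal} needs a separate construction for $n=r+2$, given in Section \ref{SecUniversal}. The splitting then carries it to every larger $n$, with multiplicity $\mu(n,r+2)$.

\section{Background}

Homology has integer coefficients unless others are shown. We set $t_+=\max(t,0)$.

\subsection{Cubes}

We identify $Q_n$ with $\F_2^n$, with basis $e_1,\ldots,e_n$, and write $\one=\sum e_l$ and $\bar x=x+\one$. When $r$ is fixed we write $R_n$ and $Z_p$ for $R_{n,r}$ and $Z_{p,r}$. For $W\subseteq Q_n$, we let $\VR(W)$ be the subcomplex of $R_n$ induced on $W$. A $1$--Lipschitz map $Q_m\to Q_n$ induces a simplicial map $R_m\to R_n$. In particular $R_m$ is a retract of $R_n$ for $m\le n$. Put
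$$d_i=\lfloor (i+1)r/2\rfloor.$$

\begin{lem}\label{Span}{\bf (Simplices lie in small faces).}
At most $d_i$ coordinates are nonconstant on an $i$--simplex of $R_n$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Span}]
We may assume $i\geq1$. The pairwise distances between the vertices sum to at most $\binom{i+1}{2}r$, and each nonconstant coordinate contributes at least $i$ to this sum.
\end{proof}

\subsection{Independence complexes}

A space $A$ is a \emph{homotopy retract} of $X$ if there are maps $A\to X\to A$ whose composite is a homotopy equivalence. This relation is transitive and is preserved by joins.

The \emph{independence complex} $\I(G)$ of a graph $G$ has the independent sets of $G$ as its simplices. It takes disjoint unions to joins. The complex $R_{n,r}$ is the independence complex of the \emph{far graph} on $Q_n$, in which $x$ and $y$ are adjacent when $d(x,y)>r$.

Let $\Gamma'$ denote the graph obtained from a graph $\Gamma$ by placing one new vertex on each edge.

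\begin{thm}\label{Csorba}\emph{(Csorba \cite{Csorba})} Let $\Gamma$ be a finite graph with at least one edge.
\begin{enumerate}
\item $\I(\Gamma')$ is homotopy equivalent to the suspension of the Alexander dual of $\I(\Gamma)$.
\item Replacing one edge of $\Gamma$ by a path with four edges changes $\I(\Gamma)$ to $\Sigma\I(\Gamma)$, up to homotopy.
\end{enumerate}
\end{thm}

\subsection{$\FIBC$--modules and character polynomials}

The category $\FIBC$ has an object $[n]=\{1,\ldots,n\}$ for each $n\geq0$. A morphism is an injection together with a sign for each element of its domain. Allowing partially defined injections gives $\FIBC\sharp$. A module over either category is a functor to rational vector spaces. For a $B_m$--representation $U_m$, the module $M(U_m)$ has terms $\Ind_{B_m\times B_{n-m}}^{B_n}U_m\boxtimes\Q$.

A \emph{character polynomial} is an element of $\Q[X_1,Y_1,X_2,Y_2,\ldots]$, where $X_j$ and $Y_j$ count positive and negative $j$--cycles and have degree $j$. It is determined by its values on the groups $B_n$ with $n$ large. If a partition $\alpha$ has $n_j$ parts equal to $j$, we write $\binom{\bX}{\alpha}=\prod_j\binom{X_j}{n_j}$ and $\ell(\alpha)=\sum_j n_j$. The products $\binom{\bX}{\alpha}\binom{\bY}{\beta}$ with $|\alpha|+|\beta|\le d$ form a basis for the character polynomials of degree at most $d$.

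\begin{thm}\label{Wilson}\emph{(Wilson \cite{W1,W2})}
\begin{enumerate}
\item Every $\FIBC\sharp$--module $V$ is isomorphic to $\bigoplus_mM(U_m)$, where $U_m\subseteq V_m$ is the common kernel of the maps $V_m\to V_{m-1}$.
\item If $U_m$ is finite dimensional, one character polynomial gives the character of $M(U_m)_n$ for every $n\geq0$.
\item A subquotient of an $\FIBC$--module finitely generated in degree $\le d$ is finitely generated. For large $n$ its characters are given by a character polynomial of degree at most $d$.
\end{enumerate}
\end{thm}

\noindent These are Theorem 3.7, Proposition 4.21, and the combination of Theorems 2.5, 2.12 and 4.16 of \cite{W2}.

The finitely generated projective $\FIBC$--modules are the finite sums of modules $M(U_m)$ with $U_m$ finite dimensional. Call a finitely generated module \emph{torsion} if it vanishes in large degrees. A projective module has no nonzero torsion submodule. The \emph{shift} $S$, defined by $(SV)_m=V_{1+m}$ with morphisms fixing the first point, is exact and preserves finitely generated projectives.

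\begin{thm}\label{GanLi}\emph{(Gan--Li \cite{GL})} Over $\Q$, finitely generated projective $\FIBC$--modules are injective. Every finitely generated $\FIBC$--module has a finite injective resolution, each term of which is the direct sum of a finitely generated projective module and a torsion module.
\end{thm}

\section{The splitting theorem}\label{SecSplit}

The proof of Theorem \ref{Wilson}(1) splits off one coordinate at a time, using the left inverse of an inclusion. We do the same with spaces. A cube has two facets for each coordinate, so we need two left inverses. The first deletes a coordinate, and the second multiplies two coordinates.

Fix $r$. Let $F_l^\epsilon\subseteq R_n$ be the subcomplex induced on the facet $x_l=\epsilon$.

\begin{defn}{\bf (Partial quotients).}
Let $a,c\geq0$ and $b\geq1$. Declare $a$ of the coordinates of $Q_{a+b+c}$ to have type 0, $b$ to have type 1, and $c$ to have type 2. The pointed space $Z(a,b,c)$ is the quotient of $R_{a+b+c}$ by the union of the $F_l^0$ with $l$ of type 1 or 2 and the $F_l^1$ with $l$ of type 2. Thus $Z_p=Z(0,1,p-1)$.
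\end{defn}

\begin{lem}\label{OneStep}{\bf (Splitting off a facet).} For $a,c\ge0$ and $b\geq1$,
\begin{align*}
\Sigma Z(a+1,b,c)&\simeq\Sigma Z(a,b,c)\vee\Sigma Z(a,b+1,c),\\
\Sigma Z(a,b+1,c)&\simeq\Sigma Z(a,b,c)\vee\Sigma Z(a,b,c+1).
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{OneStep}]
Suppose that a pointed CW complex $X$ retracts onto a subcomplex $A$. In the cofibre sequence $X/A\to\Sigma A\to\Sigma X$ the second map has a left inverse, so the first is null-homotopic. Hence
\begin{equation}\label{Retract}
\Sigma X\simeq\Sigma A\vee\Sigma(X/A).
\end{equation}

Choose a coordinate $l$ of type 0 in $Z(a+1,b,c)$. The image of $F_l^0$ is a copy of $Z(a,b,c)$, and the quotient by it is $Z(a,b+1,c)$. Deleting coordinate $l$ respects the collapsed subcomplexes and induces a retraction. This proves the first equivalence.

Next choose distinct coordinates $j,l$ of type 1 in $Z(a,b+1,c)$. The image of $F_l^1$ is a copy of $Z(a,b,c)$, and the quotient by it is $Z(a,b,c+1)$. Consider the map of cubes that replaces $x_j$ by $x_jx_l$ and then deletes coordinate $l$. It is $1$--Lipschitz, and it is the identity on the facet $x_l=1$. It sends both $F_j^0$ and $F_l^0$ into $F_j^0$, and it leaves all other coordinates unchanged. It therefore induces a retraction, and (\ref{Retract}) applies again.
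\end{proof}

\begin{thm}\label{Splitting}{\bf (Splitting into blocks).} For all $n,r\geq0$, the space $\Sigma R_{n,r}$ is homotopy equivalent to the wedge, over $p\ge1$, of $\mu(n,p)$ copies of $\Sigma Z_{p,r}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Splitting}]
The complex $R_j$ retracts onto $F_j^0\cong R_{j-1}$, and $R_j/F_j^0=Z(j-1,1,0)$. Since $R_0$ is a point, (\ref{Retract}) gives $\Sigma R_n\simeq\bigvee_{j=1}^n\Sigma Z(j-1,1,0)$. The two parts of Lemma \ref{OneStep} combine to give
$$\Sigma Z(a+1,1,c)\simeq\Sigma Z(a,1,c)\vee\Sigma Z(a,1,c)\vee\Sigma Z(a,1,c+1).$$
By induction, $\Sigma Z(j-1,1,0)$ is a wedge of $2^{j-p}\binom{j-1}{p-1}$ copies of $\Sigma Z(0,1,p-1)$ for $1\le p\le j$. Now sum over $j$.
\end{proof}

\begin{cor}\label{Betti}{\bf (Homology for all $n$).} For all $n$ and $i$,
$$\rH_i(R_n)\cong\bigoplus_{p=1}^{d_i+1}\rH_i(Z_p)^{\oplus\mu(n,p)}.$$
These groups are determined for all $n$ by their values for $n\le d_i+1$. For each field $k$ there are a polynomial $P$ of degree at most $d_i$ and an integer $c$ such that $\dim_k\rH_i(R_n;k)=2^nP(n)+c$ for all $n\geq0$.
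\end{cor}

\begin{proof}[Proof of Corollary \ref{Betti}]
Apart from the base point, the cells of $Z_p$ are simplices with at least $p-1$ nonconstant coordinates. By Lemma \ref{Span}, none has dimension $i$ if $p>d_i+1$. This gives the decomposition, with any coefficients. Since $\mu(p,p)=1$ and $\mu(n,p)=0$ for $n<p$, the groups $\rH_i(Z_p)$ can be recovered successively from $\rH_i(R_1),\ldots,\rH_i(R_{d_i+1})$. Finally, induction on $n$ gives
$$\mu(n,1)=2^n-1,\qquad \mu(n,p)+\mu(n,p+1)=2^{n-p}\binom np.$$
So $\mu(n,p)-(-1)^p$ is $2^n$ times a polynomial of degree $p-1$.
\end{proof}

\section{The number of blocks}

\subsection{An upper bound}

To bound the number of blocks we need a vanishing range for homology that does not depend on $n$. Let $\xi_m$ be a sum of $m$ independent uniformly random signs, and set
$$\varphi_s=\E\big(|\xi_{r+s}|-r\big)_+\quad(s\geq1),\qquad\qquad D(r)=\sum_{s=1}^r\frac1{\varphi_s}.$$
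The function $t\mapsto(|t|-r)_+$ is convex, so Jensen's inequality gives $0<\varphi_1\leq\varphi_2\leq\cdots$.

\begin{defn}{\bf (Excess).} For nonempty $W\subseteq Q_n$, let
$$\Phi(W)=\E\Big(\max_{b\in W}d(x,b)-\min_{b\in W}d(x,b)-r\Big)_+,$$
where $x\in Q_n$ is uniformly random, and let $\Phi(\varnothing)=0$. For $a\in W$ let $W_a=\{b\in W\mid 0<d(a,b)\le r\}$, so that $\VR(W_a)$ is the link of $a$ in $\VR(W)$.
\end{defn}

The function $\Phi$ is monotone under inclusion, and $\Phi(W)\le(\diam W-r)_+$ by the triangle inequality.

\begin{lem}\label{Drop}{\bf (Links have smaller excess).} If $a,b\in W$ and $d(a,b)=r+s$ with $s\geq1$, then $\Phi(W_a)\leq\Phi(W)-\varphi_s$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Drop}]
Fix $x$ and put $\alpha=d(x,a)$. Let $M,m$ be the maximum and minimum of $d(x,\cdot)$ on $W$, and let $M',m'$ be those on $W_a\cup\{a\}$. Then $M'\le\min(M,\alpha+r)$ and $m'\geq\max(m,\alpha-r)$. With $t=(|d(x,b)-\alpha|-r)_+$, we claim that
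$$(M'-m'-r)_+\leq(M-m-r)_+-t.$$
This is clear if $t=0$. Suppose $t>0$. If $d(x,b)=\alpha+r+t$, the left side is at most $\alpha-m$ and the right side is at least $\alpha-m$. If $d(x,b)=\alpha-r-t$, the same holds with $M-\alpha$ in place of $\alpha-m$. Now average over $x$, noting that $d(x,b)-d(x,a)$ has the distribution of $\xi_{r+s}$.
\end{proof}

\begin{thm}\label{Finite}{\bf (Finitely many blocks).} For every $n$ and $W\subseteq Q_n$, we have $\rH_i(\VR(W))=0$ for $i>D(r)$. Moreover $D(r)<2^{r+2}$ and $D(r)=(2+O(1/r))2^r$. The space $\Sigma Z_{p,r}$ is contractible for $p>r2^{r+1}+1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Finite}]
We use the convention $\rH_{-1}(\varnothing)=\Z$. For $a\in W$ there is an exact sequence
\begin{equation}\label{Link}
\rH_i(\VR(W\setminus\{a\}))\longrightarrow\rH_i(\VR(W))\longrightarrow\rH_{i-1}(\VR(W_a)).
\end{equation}
Let $\Lambda(t)=\int_0^t du/\varphi_{\lceil u\rceil}$. We first show, by induction on $|W|$, that
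\begin{equation}\label{Potential}
\rH_i(\VR(W))\neq0\quad\Longrightarrow\quad i+1\leq\Lambda(\Phi(W)).
\end{equation}
This holds if $W$ is empty or $\VR(W)$ is a simplex. Otherwise choose $a,b\in W$ with $d(a,b)=\diam W=r+s$. Then $\Phi(W)\le s$, so the integrand is at least $1/\varphi_s$ on $(0,\Phi(W)]$. Lemma \ref{Drop} gives $\Lambda(\Phi(W_a))\le\Lambda(\Phi(W))-1$. Now (\ref{Potential}) follows from (\ref{Link}) and the monotonicity of $\Phi$.

Suppose that $\rH_i(\VR(W))\ne0$ with $i\geq0$. We may take $W$ minimal with this property. For $a\in W$, sequence (\ref{Link}) shows that $\rH_{i-1}(\VR(W_a))\neq0$. Any two points of $W_a$ are within distance $2r$, so $\Phi(W_a)\le r$. By (\ref{Potential}), $i\leq\Lambda(r)=D(r)$.

Direct computation gives
$$\varphi_1=\varphi_2=2^{-r},\qquad\varphi_3=(r+6)2^{-r-2},\qquad\varphi_5\geq(r+4)(r+5)2^{-r-5}.$$
Hence $D(r)=r2^r$ for $r\le 2$, while for $r\geq3$
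$$2\;\le\;\frac{D(r)}{2^r}\;\leq\;2+\frac8{r+6}+\frac{32(r-4)_+}{(r+4)(r+5)}\;<\;4.$$

Finally, suppose $\rH_i(Z_p)\neq0$. This group is a summand of $\rH_i(R_p)$, so $i+1\le2^{r+2}$, and $p\leq d_i+1\le r2^{r+1}+1$. For larger $p$ the space $Z_p$ is acyclic, and its suspension is contractible.
\end{proof}

\subsection{A lower bound}

For $r\le3$ only blocks with $p\le r+2$ contribute. This is misleading. To see why, we pair cross-polytopal cycles with maximal simplices, as in \cite{AV,BFW}, but arrange for the simplices to involve very many coordinates.

\begin{prop}\label{LateBlocks}{\bf (Blocks of exponential index).} For $r\geq6$ there is a $p>2^{r/2}/r^3$ with $\rH_*(Z_{p,r};\Q)\ne0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{LateBlocks}]
Let $N=r+1$, and choose $h\in\{\lfloor r/2\rfloor-1,\lfloor r/2\rfloor\}$ with $N-h$ odd. Note that $h\geq2$. Let $C\subseteq\F_2^h$ be a maximal set with pairwise distances at least $4$. The balls of radius $3$ about $C$ cover $\F_2^h$, so $|C|\geq2^h/h^3\geq2^{r/2}/r^3$. Put $M=N+|C|$.

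For $n\geq M$ write $Q_n=\F_2^N\times\F_2^{n-N}$. In the far graph,
$$(u,y)\text{ is adjacent to }(v,y')\quad\Longleftrightarrow\quad d(\bar u,v)\leq d(y,y').$$
Let $\theta:\F_2^h\to\F_2^{n-N}$ send the points of $C$ to the first $|C|$ basis vectors, bijectively, and all other points to $0$. Define a linear map $\pi=(z,\eta):\F_2^N\to\F_2^h\times\F_2$ by sending $2h$ of the basis vectors to the elements $(e_k,0)$ and $(e_k,1)$, and the remaining $N-2h\geq1$ to $(0,1)$. Then $z$ is $1$--Lipschitz and $\pi(\one)=(0,1)$. Moreover:
\begin{itemize}
\item[$(*)$] if $d(z',z(x))\leq1$, there is a $u$ with $d(\bar x,u)\le1$ and $\pi(u)=(z',0)$.
\end{itemize}
Let $L=\{u\mid\eta(u)=0,\ d(z(u),C)\neq1\}$. For $u\in L$ put
$$s_u=(u,\theta(z(u))),\qquad s_u'=(\bar u,0),$$
and let $\sigma=\{s_u\mid u\in L\}$.

\emph{The only edges among these points are the pairs $\{s_u,s'_u\}$.} Let $u,v\in L$. Since $\eta(\bar u)=1$, we have $\bar u\ne v$. This rules out an edge $s'_us'_v$, and an edge $s_us_v$ with $\theta(z(u))=\theta(z(v))$. If $\theta(z(u))$ and $\theta(z(v))$ are at distance $1$ or $2$, then $z(u)$ and $z(v)$ are at distance at least $2$ or $4$ respectively, so again $s_us_v$ is not an edge. An edge $s_us'_v$ with $u\neq v$ would require $z(u)\in C$ and $d(u,v)=1$. Then $v\in L$ forces $\pi(u)=\pi(v)$, but $\pi$ kills no basis vector.

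\emph{Every point $(x,y)\notin\sigma$ has a neighbour in $\sigma$.} First suppose $d(z(x),C)\neq1$. If $y\neq\theta(z(x))$, apply $(*)$ with $z'=z(x)$. If $y=\theta(z(x))$, then $\eta(x)=1$, and $s_{\bar x}$ is a neighbour. Now suppose $z(x)=c+e_k$ with $c\in C$, and pick $l\ne k$. The points $c$ and $c+e_k+e_l$ are at distances $0$ and $2$ from $C$, and $\theta$ takes different values on them. Apply $(*)$ to one at which this value is not $y$.

Thus $\sigma$ is a maximal simplex of $R_n$, and it is a top simplex of a cross-polytopal sphere with vertices in $Q_M\times\{0\}$. All of the first $M$ coordinates are nonconstant on $\sigma$. For the last $|C|$ of them this is clear. For the first $N$, note that $L$ is a union of cosets of $\ker\pi$, and every basis vector occurs in an element of $\ker\pi$ of weight three.

Use an isometry of $Q_n$ to move the sphere and the simplex into each of the $2^{n-M}\binom nM$ faces of dimension $M$. The cochains dual to these maximal simplices are cocycles. Each takes the value $\pm1$ on its own sphere and $0$ on the others. So for $i=|\sigma|-1$ we have $\dim H_i(R_n;\Q)\geq2^{n-M}\binom nM$. Since $\mu(n,p)=O(2^nn^{p-1})$, Corollary \ref{Betti} forces $\rH_i(Z_p;\Q)\neq0$ for some $p>M$.
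\end{proof}

\section{The characters}\label{SecChar}

In this section chains and homology have rational coefficients.

\subsection{Two module structures}

Let $f:[m]\to[n]$ be a morphism of $\FIBC\sharp$. A \emph{filling} $\gamma$ assigns a value in $\{0,1\}$ to each coordinate outside the image of $f$. It determines a $1$--Lipschitz map $f_\gamma:Q_m\to Q_n$. This map discards the coordinates where $f$ is undefined, moves the others according to $f$, complements those with negative sign, and puts $\gamma$ in the remaining positions. On oriented simplicial chains and on homology, define
$$f_*=\E_\gamma\,(f_\gamma)_*,$$
the average over all fillings.

\begin{prop}\label{Sharp}{\bf (The $\FIBC\sharp$--structure).} The maps $f_*$ make $C_i(R_\bullet)$ and $H_i(R_\bullet)$ into $\FIBC\sharp$--modules, with the natural actions of the groups $B_n$. For $i\geq1$, the module $H_i(R_\bullet)$ is either zero or not finitely generated.
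\end{prop}

\begin{proof}[Proof of Proposition \ref{Sharp}]
Independent uniform fillings for $f$ and $g$ compose to a uniform filling for $g\circ f$, so $(g\circ f)_*=g_*f_*$. By Corollary \ref{Betti}, if $H_i(R_\bullet)$ is nonzero and $i\geq1$, its dimensions grow at least exponentially. Theorem \ref{Wilson}(3) then excludes finite generation.
\end{proof}

Let $V$ be either of these modules. Write $p_l$ for the map induced by deleting coordinate $l$, and $\iota_l^\epsilon$ for the map induced by inserting $\epsilon$ in position $l$. The operators $E_l=\frac12(\iota_l^0+\iota_l^1)p_l$ are commuting idempotents, and the generating representations in Theorem \ref{Wilson}(1) are
$$U(V)_m=\bigcap_{l=1}^m\ker p_l=\Big(\prod_{l=1}^m(1-E_l)\Big)V_m.$$

For a morphism $f$ of $\FIBC$, let $\varepsilon(f)$ be the product of its signs, and define
$$f_\dagger=\varepsilon(f)\,\E_\gamma\,(-1)^{|\gamma|}(f_\gamma)_*,$$
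where $|\gamma|$ is the number of ones in $\gamma$. Complementing a filled coordinate changes the sign $(-1)^{|\gamma|}$, and it follows that $(g\circ f)_\dagger=g_\dagger f_\dagger$. An element $w\in B_m$ acts by $w_\dagger=\varepsilon(w)w_*$. The increasing injection that misses $l$, with positive signs, acts by $\delta_l=\frac12(\iota_l^0-\iota_l^1)$. Since $p_l\delta_l=0$, and operations on different coordinates commute, these maps preserve $U(V)$. From now on $U(V)$ denotes the $\FIBC$--module defined by the maps $f_\dagger$.

\begin{lem}\label{FinGen}{\bf (Finite generation).} The module $U=U(H_i(R_\bullet))$ is a subquotient of an $\FIBC$--module finitely generated in degree $\leq d_i$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{FinGen}]
The idempotents $E_l$ are chain maps, so $U$ is the $i$th homology of the complex $U(C_*(R_\bullet))$. If $m>d_i$, then by Lemma \ref{Span} each $i$--simplex of $R_m$ is $\iota_l^\epsilon\tau$ for some $l$, $\epsilon$ and $\tau$. We have $(1-E_l)\iota_l^\epsilon\tau=\pm\delta_l\tau$. Applying the other idempotents $1-E_j$, we see that $U(C_i(R_\bullet))_m$ is spanned by images from degree $m-1$.
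\end{proof}

\subsection{The character formula}

Multiplication of coordinates now gives a stable range that is independent of $i$ and $r$.

\begin{lem}\label{Range}{\bf (The stable range is $m\geq1$).} There is a character polynomial $P$ of degree at most $d_i$ such that the trace of $w_\dagger$ on $U_m$ is $P(w)$ for all $m\geq1$ and $w\in B_m$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Range}]
Let $q$ be induced by $(x_1,x_2,x_3,\ldots)\mapsto(x_1x_2,x_3,\ldots)$. It commutes with all operations on the later coordinates, and $p_1q=p_1p_2$. It therefore defines a map of $\FIBC$--modules $S^2U\to SU$. Likewise $\delta_2$ defines a map $SU\to S^2U$. On $SU$ we have
$$q\delta_2=\tfrac12(\iota_1^0p_1-1)=-\tfrac12.$$
Hence $SU$ is a direct summand of $S^2U$, and so of $S^NU$ for every $N\geq1$.

Take a resolution of $U$ as in Theorem \ref{GanLi}, and divide each injective term by its largest torsion submodule. We obtain a complex
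\begin{equation}\label{Resolution}
0\to U\to J^0\to\cdots\to J^k\to0
\end{equation}
that is exact in large degrees, with each $J^j$ finitely generated and projective. For large $N$ its $N$th shift is exact, so $S^NU$ is projective. Therefore $SU$ is projective.

The first shift of (\ref{Resolution}) is thus a bounded complex of finitely generated projectives with torsion homology. Any such complex is exact. Indeed, its first map has torsion kernel and so is injective. That map splits by Theorem \ref{GanLi}, and we may pass to its cokernel and induct on the length.

So (\ref{Resolution}) is exact in all degrees $m\geq1$. By Theorem \ref{Wilson}(2), the characters of $U$ in these degrees are given by a single character polynomial. It has degree at most $d_i$ by Lemma \ref{FinGen} and Theorem \ref{Wilson}(3).
\end{proof}

\begin{thm}\label{Characters}{\bf (A character formula for all $n$).} Fix $i,r\geq0$. There are a constant $c$ and polynomials $P_\nu\in\Q[X_1,X_2,\ldots]$ of degree at most $d_i-|\nu|$, zero when $|\nu|>d_i$, such that
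$$\chi_{H_i(R_{n,r};\Q)}(w)=c+2^{\kappa(w)}P_{\nu(w)}(w)\qquad\text{for all $n\geq0$ and $w\in B_n$.}$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{Characters}]
By Theorem \ref{Wilson}(1), the trace of $w$ on $H_i(R_n)$ is the sum of the traces of $(w|_T)_*$ on $U_{|T|}$, where $T\subseteq[n]$ ranges over the unions of cycles of $w$. By Lemma \ref{Range}, it equals
$$c+\sum_T\varepsilon(w|_T)P(w|_T),\qquad\text{where } c=\dim U_0-P(0,0,\ldots).$$
Write $P=\sum c_{\alpha\beta}\binom{\bX}{\alpha}\binom{\bY}{\beta}$ with $|\alpha|+|\beta|\le d_i$. The value of $\binom{\bX}{\alpha}\binom{\bY}{\beta}$ at $w|_T$ counts the sets of cycles in $T$ of signed type $(\alpha,\beta)$. Fix such a set of cycles of $w$, and sum $\varepsilon(w|_T)$ over all $T$ containing it. The chosen cycles contribute $(-1)^{\ell(\beta)}$. Every other positive cycle contributes a factor $1+1$, and every other negative cycle a factor $1-1$. So only the terms with $\beta=\nu(w)$ survive, and the formula holds with
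\[P_\nu=(-1)^{\ell(\nu)}\sum_\alpha c_{\alpha\nu}\,2^{-\ell(\alpha)}\binom{\bX}{\alpha}.\qedhere\]
\end{proof}

\begin{ex}
For $r=i=1$, counting invariant vertices and edges of the cube gives $c=1$, $P_\varnothing=\frac12X_1-1$ and $P_{(1)}=-1$.
\end{ex}

\section{Every finite complex occurs}\label{SecUniversal}

\subsection{The construction}

\begin{thm}\label{Universal}{\bf (Every finite complex occurs).} Let $K$ be a nonempty finite simplicial complex. For every sufficiently large $r$ there is a $t$ such that $\Sigma^tK$ is a homotopy retract of $R_{n,r}$ for all $n\geq r+2$.
\end{thm}

The proof has four steps. We give a criterion for an independence complex to have a prescribed homotopy retract. We verify it in a small, dense Cayley graph whose generators we are free to choose. We then lift it to the far graph of a cube, and finally we encode $K$ as a subgraph of a cube graph.

\begin{defn}{\bf (Frames).} Let $G$ be a finite graph and $W$ a set of vertices. A \emph{frame} for $W$ consists of nonempty vertex sets $\sigma$ and $\sigma'$, disjoint from each other and from $W$, such that:
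\begin{enumerate}
\item the subgraph induced on $\sigma\cup\sigma'\cup W$ is the disjoint union of the induced subgraph $G[W]$ and a perfect matching between $\sigma$ and $\sigma'$;
\item every vertex outside $\sigma\cup W$ has a neighbour in $\sigma$.
\end{enumerate}
\end{defn}

For $W=\varnothing$ the next lemma is the familiar method of detecting cross-polytopal cycles; see Jonsson \cite{Jonsson} and Adams--Virk \cite{AV}.

\begin{lem}\label{Frame}{\bf (Step 1: Frames give retracts).} If $W$ has a frame $(\sigma,\sigma')$ in $G$, then $\Sigma^{|\sigma|}\I(G[W])$ is a homotopy retract of $\I(G)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Frame}]
Let $X=\I(G)$, and let $A$ be the subcomplex induced on $\sigma\cup\sigma'\cup W$. By (1), $A$ is the join of $\I(G[W])$ with a cross-polytopal sphere that has $\sigma$ as a top simplex. Thus $A\cong\Sigma^{|\sigma|}\I(G[W])$.

Let $X_0\subseteq X$ consist of the simplices that do not contain $\sigma$, and put $A_0=A\cap X_0$. By (2), every simplex containing $\sigma$ lies in $A$, so $A/A_0=X/X_0$. The complex $A_0$ is the join of $\I(G[W])$ with the sphere minus the interior of $\sigma$, and is therefore contractible. So the composite $A\to X\to X/X_0=A/A_0$ is a homotopy equivalence.
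\end{proof}

For the next two steps, fix a nonempty subset $W\subseteq\F_2^a$. Let $\Delta$ be the graph on $W$ whose edges are the pairs at Hamming distance $1$.

Let $A=\F_2^a\oplus\F_2^8$. Denote the basis of the first summand by $e_1,\ldots,e_a$, and that of the second by $\mathcal B=\{s_1,\ldots,s_4,s_1',\ldots,s_4'\}$. Let $T\subseteq A$ consist of
\begin{itemize}
\item the elements of $\F_2^a$ other than $e_1,\ldots,e_a$;
\item the elements $w+b$ with $w\in W$ and $b\in\mathcal B$;
\item the sums of two distinct elements of $\mathcal B$, other than the four sums $s_j+s_j'$.
\end{itemize}
Put $\Omega=A\setminus T$, and note that $0\notin\Omega$. Let $G_0$ be the Cayley graph on $A$ in which $x$ and $y$ are adjacent when $x+y\in\Omega$.

\begin{lem}\label{Small}{\bf (Step 2: A frame in a Cayley graph).} We have $G_0[W]=\Delta$, and the sets $\sigma=\{s_1,\ldots,s_4\}$ and $\sigma'=\{s_1',\ldots,s_4'\}$ form a frame for $W$ in $G_0$.
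\end{lem}

\begin{proof}[Proof of Lemma \ref{Small}]
The first assertion and condition (1) can be read off from the definition of $T$. For (2), suppose that $x=v+\beta$, with $v\in\F_2^a$ and $\beta\in\F_2^8$, has no neighbour in $\sigma$. Then $x+s_j\in T$ for all $j$, so each $\beta+s_j$ has weight at most $2$.

If $\beta$ had weight at least $2$, its support would have to contain all four $s_j$, and then $\beta+s_1$ would have weight at least $3$. So $\beta=0$ or $\beta\in\mathcal B$. If $\beta=0$, then $x\in W$. If $\beta=s_j$, then $x+s_k\in T$ for $k\neq j$ forces $v=0$, so $x\in\sigma$. Finally $\beta=s_j'$ is impossible, since then $x+s_j\notin T$.
\end{proof}

\begin{lem}\label{Lift}{\bf (Step 3: Lifting to the cube).} If $r\geq2^{a+8}$, there is a $c\geq1$ such that the $4c$--fold suspension of the $c$--fold join $\I(\Delta)^{*c}$ is a homotopy retract of $R_{r+2,r}$.
\end{lem}

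\begin{proof}[Proof of Lemma \ref{Lift}]
Let $n=r+2$. The far graph $G$ on $Q_n$ is the Cayley graph with generators $g_0=\one$ and $g_l=\one+e_l$ for $1\le l\le n$. These $n+1$ vectors span $\F_2^n$, so the only linear relation among them is
\begin{equation}\label{Relation}
(n+1)g_0+g_1+\cdots+g_n=0.
\end{equation}

Call the elements $e_1,\ldots,e_a$ and $s_j+s_j'$ of $\Omega$ \emph{special}. Let $\Omega_1$ be the set of elements of $A$ whose second component has weight at least $3$. These lie in $\Omega$ and are not special. Since $|\Omega_1|=\frac{219}{256}|A|>\frac12|A|$, every element of $A$ is a sum of two elements of $\Omega_1$.

Because $|\Omega|\le 2^{a+8}\leq r$, we can choose $t_0,\ldots,t_{n-2}\in\Omega$ so that every element of $\Omega$ occurs, and each special element occurs exactly once. Then choose $t_{n-1},t_n\in\Omega_1$ so that the $t_l$ satisfy (\ref{Relation}). There is now a surjective linear map $f:\F_2^n\to A$ with $f(g_l)=t_l$. It sends edges of $G$ to edges of $G_0$. Every edge of $G_0$ at $f(x)$ lifts to an edge at $x$, and the lift is unique if the endpoints differ by a special element.

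Every edge of $G_0$ inside $\sigma\cup\sigma'\cup W$ is of this last kind. Therefore $f^{-1}(\sigma)$ and $f^{-1}(\sigma')$ satisfy condition (1) for a frame for $f^{-1}(W)$. Condition (2) follows from the existence of lifts.

It remains to identify $G[f^{-1}(W)]$. Let $\lambda:\F_2^a\to\F_2^n$ be the linear map sending $e_j$ to the unique generator $g_l$ with $t_l=e_j$. Then $f^{-1}(W)$ is the disjoint union of the sets $x+\lambda(W)$ for $x\in\ker f$. Since $\Omega\cap\F_2^a=\{e_1,\ldots,e_a\}$, two points of $f^{-1}(W)$ are adjacent exactly when they differ by some $\lambda(e_j)$. So $G[f^{-1}(W)]$ is a disjoint union of $c=|\ker f|$ copies of $\Delta$. As $|f^{-1}(\sigma)|=4c$, Lemma \ref{Frame} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Universal}]{\bf (Step 4: Encoding $K$).}
If $\Gamma$ is any graph on $[a]$, its subdivision $\Gamma'$ is the graph $\Delta$ associated with
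\begin{equation}\label{Embedding}
W=\{e_u\mid u\in[a]\}\cup\{e_u+e_v\mid uv\text{ an edge of }\Gamma\}\subseteq\F_2^a.
\end{equation}

Let $K_+$ be the disjoint union of $K$ and a point. Its barycentric subdivision is a flag complex, so it is $\I(\Gamma_0)$ for a graph $\Gamma_0$, with $j\geq1$ edges, say. Apply (\ref{Embedding}) to $\Gamma=\Gamma_0'$. Then $\Delta$ is obtained from $\Gamma_0$ by replacing every edge by a path with four edges. By Theorem \ref{Csorba}(2), $\I(\Delta)\simeq\Sigma^jK_+$.

Both $K$ and $S^0$ are retracts of $K_+$, so both $\Sigma^jK$ and $S^j$ are homotopy retracts of $\I(\Delta)$. Hence $\Sigma^jK*(S^j)^{*(c-1)}$, which is an iterated suspension of $K$, is a homotopy retract of $\I(\Delta)^{*c}$. Lemma \ref{Lift} now proves the theorem for $n=r+2$ and every $r\ge2^{a+8}$. For larger $n$, the complex $R_{r+2,r}$ is a retract of $R_{n,r}$.
\end{proof}

\subsection{Some consequences}

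\begin{cor}\label{Torsion}{\bf (Torsion).}
\begin{enumerate}
\item Let $\Pi$ be a finite abelian group. For every sufficiently large $r$ there is an $i$ such that $\Pi^{\oplus\mu(n,r+2)}$ is a direct summand of $H_i(R_{n,r};\Z)$ for all $n$.
\item Let $r\geq2^{19}$. The homology of $R_{n,r}$ has $2$--torsion for all $n\geq r+2$. Hence $R_{n,r}$ is homotopy equivalent to a wedge of spheres if and only if $n\le r+1$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary \ref{Torsion}]
For (1), apply Theorem \ref{Universal} to a complex $K$ with $H_1(K)\cong\Pi$. Then $\Pi$ is a summand of some $H_i(R_{r+2})$. The blocks $Z_p$ with $p\leq r+1$ have torsion-free homology, since $R_p$ is a simplex or a sphere. So $\Pi$ is a summand of $\rH_i(Z_{r+2})$, and Theorem \ref{Splitting} gives the multiplicity.

For (2), Katzman \cite{Katzman} found a graph $\Gamma$ on $11$ vertices such that the homology of $\I(\Gamma)$ has $2$--torsion. By Theorem \ref{Csorba}(1) and Alexander duality, so does that of $\I(\Gamma')$. By the K\"unneth theorem, so does that of each join $\I(\Gamma')^{*c}$. Now apply Lemma \ref{Lift} to the set (\ref{Embedding}), with $a=11$.
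\end{proof}

\begin{rem}{\bf (Other spaces).}
The conclusion of Theorem \ref{Universal} passes to the Vietoris--Rips complex at scale $r$ of any metric space with a $1$--Lipschitz retraction onto an isometric copy of $Q_{r+2}$. For $n\geq r+2$ this includes $\Z^n$ with its standard word metric, and the Hamming space of words of length $n$ over any alphabet with at least two letters.
\end{rem}

The constant $2^{19}$ is an artifact of the construction, and our results do not decide the wedge-of-spheres question at the individual scales $4\le r<2^{19}$.

\begin{prob}
Find the least $r$ for which some $R_{n,r}$ is not homotopy equivalent to a wedge of spheres. Compute the blocks $Z_{p,4}$, and the polynomials $P_\nu$ for $r=4$.
\end{prob}

\end{document}
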